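\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\graphon}{W_{\boxplus}}
\newcommand{\lev}[1]{\langle#1\rangle}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}
\title{A short proof that the hypercubical graphon\\ is finitely forcible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphon is finitely forcible if finitely many subgraph densities determine it.
Glebov, Klimo\v{s}ov\'a and Kr\'al' refuted a conjecture of Lov\'asz and Szegedy by showing that
their hypercubical graphon, whose space of typical vertices contains the Hilbert cube, is finitely forcible.
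We give a short self-contained proof of this theorem.
The infinite dimensional part of the graphon is forced directly by the formula for the $L^2$-discrepancy,
and the edges are then recovered from the signs of rooted densities.
We also obtain a smaller counterexample, with five parts instead of fourteen.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The theory of dense graph limits~\cite{BCLSV,book,LS06} describes large graphs by symmetric measurable functions called graphons.
A graphon is finitely forcible if it is determined by the densities of finitely many graphs;
such graphons arise as unique solutions of extremal problems.
Constant graphons have this property by the results on quasirandom graphs~\cite{CGW},
and so do all step graphons~\cite{LSos}.

One measure of the complexity of a graphon $W$ is the space $T(W)$ of its typical vertices with the $L^1$-metric.
A related space $\overline{T}(W)$, which carries the similarity distance,
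governs the size of weak regular partitions of $W$~\cite[Chapter 13]{book}.
Lov\'asz and Szegedy~\cite[Conjecture 10]{LS11} proposed the following, for any notion of dimension.

\begin{conjecture}
\label{conj}
The space $T(W)$ has finite dimension whenever $W$ is finitely forcible.
\end{conjecture}

\noindent Glebov, Klimo\v{s}ov\'a and Kr\'al'~\cite{GKK} found a counterexample, the \emph{hypercubical graphon} $\graphon$.
We give a new proof of their result.

\begin{theorem}
\label{thm:main}
The graphon $\graphon$ is finitely forcible, and
the Hilbert cube $[0,1]^{\NN}$ with the product topology embeds homeomorphically in both $T(\graphon)$ and $\overline{T}(\graphon)$.
\end{theorem}

The proof in~\cite{GKK} analyzes sixteen groups of constraints.
It relies on the framework of Glebov, Kr\'al' and Volec~\cite{GKV} and on the finite forcibility of the half-graphon~\cite{DHJ,LS11}.
Its core is an induction that builds cubes of growing dimension inside a part $B_1$,
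determining in turn the edges between the cubes and the measures on them.
The Hilbert cube, a part $D$, is reached last.
The same framework later gave finitely forcible graphons without small weak regular partitions~\cite{CKKN},
and showed that every graphon occurs inside a finitely forcible one~\cite{CKM,KLNS}.
These results also refute Conjecture~\ref{conj}, again through long analyses of constraints.

We start with $D$ instead.
In $\graphon$, the codegree of two vertices $u,u'\in D$ in the $k$-dimensional cube is $\prod_{i\le k}\min(u_i,u'_i)$.
This is the kernel in Warnock's formula for the $L^2$-discrepancy~\cite{Warnock},
and so three product identities force the coordinates on $D$ to be independent and uniform.
The measures on the finite dimensional cubes can then be read off from the degrees of the vertices of $D$.
The edges inside $B_1$ play no role, and all that remains of the induction is the recurrence that defines a product.
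The second simplification concerns the edges.
Once the coordinates have the correct distribution,
a single lemma forces every piece of the graphon that is described by the sign of a rooted density.
This replaces the separate structural arguments for the individual pieces.

Several ingredients come from earlier work.
The calculus of rooted densities is that of~\cite{LS11,Razborov}, and parts are recognized by their degrees as in~\cite{GKV,LSos}.
Running a recurrence along the levels of the graphon, the comparison of degrees on $B_1\times D$,
and the compactness argument in Proposition~\ref{prop:dim} follow~\cite{GKK}.
Intervals are packed in Subsection~\ref{sec:checker} as in~\cite{GGKK,GKV}.
Integrals of squared distribution functions were used to force permutons in~\cite{GGKK,KP},
and Lemma~\ref{lem:sign} is a form of the bathtub principle~\cite[Theorem 1.14]{LL}.
We prove everything that we need from these sources.

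Section~\ref{sec:graphon} describes $\graphon$ and locates the Hilbert cube in it.
Finite forcibility is proved in Sections~\ref{sec:constraints} and~\ref{sec:proof}.
Section~\ref{sec:concl}, which is not needed for Theorem~\ref{thm:main}, contains the smaller counterexample.

\section{Definitions}
\label{sec:def}

Graphs are finite and simple, and $\NN=\{1,2,\ldots\}$.
We write $s_+=\max(s,0)$, and $\one[P]$ is the indicator of a statement $P$.
Relations between measurable functions are meant to hold almost everywhere.

A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$,
where $\Omega$ is an atomless standard probability space, whose points are called \emph{vertices}.
Such a space is isomorphic to $[0,1]$ up to null sets, and none of the notions below is affected by this identification.
The \emph{density} of a graph $H$ in $W$ is
\begin{equation}
\label{eq:density}
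t(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)\prod_{i\in V(H)}\dif x_i .
\end{equation}
By inclusion and exclusion, the densities of the graphs with at most $N$ vertices carry the same information as their induced densities.
Graphons $U$ and $W$ are \emph{weakly isomorphic} if all their densities agree.
This is the case if $U(x,y)=W(\psi(x),\psi(y))$ for a measure preserving map $\psi$.

The average over a set $Y$ of positive measure is denoted by $\EE_{y\in Y}$.
The \emph{degree} and the \emph{codegree} with respect to $Y$ are
\[\deg_Y x=\EE_{y\in Y}W(x,y)\qquad\mbox{and}\qquad\deg_Y(x,x')=\EE_{y\in Y}W(x,y)W(x',y),\]
and $\deg x=\deg_\Omega x$. The restriction of a graphon to a set $X\times Y$ is a \emph{tile}.

The space $T(W)\subseteq L^1(\Omega)$ is the support of the distribution of $W(x,\cdot)$ for a random vertex $x$, with the $L^1$-metric.
The space $\overline{T}(W)$ is the closure of $T(W)$ with respect to the \emph{similarity distance}
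\[d_W(f,g)=\int\left|\int W(x,y)(f(y)-g(y))\dif y\right|\dif x ,\]
with the topology given by $d_W$.

\subsection{Finite forcibility}

Two graphons \emph{agree up to order $N$} if every graph with at most $N$ vertices has the same density in both.
A graphon $W$ is \emph{finitely forcible} if, for some $N$,
every graphon that agrees with $W$ up to order $N$ is weakly isomorphic to $W$.

Let $H$ be a graph with $m\ge0$ distinguished, \emph{pairwise non-adjacent} vertices $1,\ldots,m$, called roots.
Omitting the integration over $x_1,\ldots,x_m$ in~\eqref{eq:density} gives a function of these variables.
A \emph{term} $\tau(x_1,\ldots,x_m)$ is a finite real linear combination of such rooted graphs,
and $\tau^W$ is the corresponding function.
Constants are terms, and so are sums and products of terms:
a product is obtained by gluing graphs along their roots, which creates no parallel edges.
If $\tau(x_1,\ldots,x_m,y)$ is a term and $I\subseteq\{1,\ldots,m\}$,
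then $\int\tau\prod_{i\in I}W(x_i,y)\dif y$ is also a term.
Note that $W(x,y)$ itself is not a term.

\begin{lemma}
\label{lem:transfer}
For any terms $\sigma$ and $\tau$ there is $N$ such that the following holds whenever $U$ and $W$ agree up to order $N$.
\begin{itemize}
\item[(a)] $\int\tau^U=\int\tau^W$.
\item[(b)] If $\sigma^W=\tau^W$, then $\sigma^U=\tau^U$.
\item[(c)] If $\sigma$ and $\tau$ have two variables and $W\sigma^W=\tau^W$, then $U\sigma^U=\tau^U$.
\end{itemize}
\end{lemma}

\begin{proof}
The integral of a term is a linear combination of densities, which gives (a).
For (b), apply (a) to $(\sigma-\tau)^2$.
For (c), put $g=U\sigma^U-\tau^U$ and consider
\[\int g(x,y)g(x',y)g(x,y')g(x',y')=\int\left(\int g(x,y)g(x',y)\dif y\right)^2\dif x\dif x'.\]
No pair of variables occurs twice on the left, so this is a linear combination of densities of simple graphs.
It vanishes for $W$, and hence for $U$.
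Thus the operator $G$ with kernel $g$ satisfies $GG^*=0$, and $g=0$.
\end{proof}

\section{The hypercubical graphon}
\label{sec:graphon}

The graphon $\graphon$ has fourteen parts.
Ten of them, $A_0,\ldots,A_3,B_1,\ldots,B_5,C$, will be called \emph{main} and numbered $0,\ldots,9$ in this order.
The others are $D$, $E_1$, $E_2$ and $F$.
The parts $E_1$ and $E_2$ have measures $11/27$ and $4/27$, and every other part has measure $1/27$.
The part $D$ is a copy of $[0,1]^{\NN}$.
The part $B_1$ is the disjoint union of the cubes $[0,1)^k$, $k\in\NN$, the $k$-th of which takes up the fraction $2^{-k}$ of $B_1$.
The remaining parts are copies of $[0,1)$.
All these cubes and intervals carry scaled uniform measures.

For $x\in B_1\cup D$, let $\chi_k(x)=1$ if $x$ has a $k$-th coordinate, and let $u_k(x)$ be this coordinate.
Otherwise, let $\chi_k(x)=u_k(x)=0$.
We write $x\preceq y$ if $u_k(x)\le u_k(y)$ for all $k$ with $\chi_k(x)=\chi_k(y)=1$, and we set
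\[p_{2,k}=u_k,\qquad p_{4,k}=\prod_{i\le k}u_i,\qquad p_{5,k}=\prod_{i\le k}(\chi_i-u_i).\]
Each vertex $x$ of a main part has a \emph{position} $c(x)$.
It equals $1-2^{1-k}+2^{-k}u_1(x)$ on the $k$-th cube of $B_1$, and $c(x)=x$ on the other main parts.
Thus $c$ is uniformly distributed in $[0,1)$ on every main part.
The \emph{level} $\lev{x}\in\NN$ and the \emph{offset} $\widehat{x}\in[0,1)$ are defined by
\[c(x)=1-2^{1-\lev{x}}+2^{-\lev{x}}\,\widehat{x}.\]
The sets of vertices of level $k$ in $A_i$ and $B_j$ are $A_{i,k}$ and $B_{j,k}$; in particular, $B_{1,k}$ is the $k$-th cube.

On the following tiles, $\graphon(x,y)$ is the indicator of the stated condition.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
Row & Tiles & Condition\\
\hline
1 & $X\times C$ for every main part $X$ & $c(x)+c(y)\ge1$\\
2 & $A_1\times(A_1\cup A_2\cup B_1\cup\dots\cup B_5)$, $A_2\times(A_3\cup B_2)$ & $\lev{x}=\lev{y}$\\
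3 & $A_1\times A_3$ & $\lev{x}=\lev{y}+1$\\
4 & $A_1\times A_0$ & $\lev{x}=1$\\
5 & $B_1\times B_3$ & $\lev{x}\ge\lev{y}$\\
6 & $(B_1\cup D)\times B_j$ for $j=2,4,5$ & $\widehat{y}\le p_{j,\lev{y}}(x)$\\
7 & $B_1\times D$ & $x\preceq y$\\
8 & $B_1\times B_1$ & $x\preceq y$ or $y\preceq x$\\
\hline
\end{tabular}
\end{center}
The parts $E_1$, $E_2$ and $F$ adjust the degrees. With $Y$ ranging over the main parts and $D$,
\[\graphon(x,y)=\begin{cases}
1-\frac1{11}\sum_Y\deg_Yy & \mbox{if $x\in E_1$ and $y$ is in a main part,}\\
1-\frac14\sum_{j=1,2,4,5}\deg_{B_j}y & \mbox{if $x\in E_2$ and $y\in D$,}\\
i/10 & \mbox{if $x\in F$ and $y$ is in the $i$-th main part.}
\end{cases}\]
The definition is extended by symmetry, and all other tiles are zero.

This is the graphon of~\cite{GKK}, where the cubes are identified with intervals by measure preserving bijections.\footnote{%
The formula for Row~7 in~\cite{GKK} applies the bijection $r_\infty$ to the vertex of $B_1$;
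we use the coordinates of that vertex, as the proofs in~\cite{GKK} do.
Row~8 is as defined in~\cite{GKK}. The analysis there treats a variant in which
vertices with $\lev{x}<\lev{y}$ are adjacent only when $x\preceq y$.
Our proof covers both; see Subsection~\ref{sec:rest}.}

The vertices of the $i$-th main part have degree $(110+i)/270$, those of $D$ have degree $40/270$, and those of $F$ have degree $45/270$.
The vertices of $E_2$ have a common degree of at most $10/270$.
Those of $E_1$ have a common degree between $50/270$ and $100/270$,
because only $53$ of the $110$ tiles $X\times Y$, with $X$ main and $Y$ main or equal to $D$, are non-zero.
Hence different parts have different degrees.

\subsection{Dimension of the space of typical vertices}

\begin{proposition}
\label{prop:dim}
The map $h:x\mapsto\graphon(x,\cdot)$ embeds $D=[0,1]^{\NN}$ homeomorphically in $T(\graphon)$ and in $\overline{T}(\graphon)$.
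\end{proposition}

\begin{proof}
Write $W=\graphon$, and let $x_n\to x$ in $D$.
For almost every $y\in B_1\cup B_2\cup B_4\cup B_5$, none of the finitely many inequalities that define $W(x,y)$ is tight,
and so $W(x_n,y)\to W(x,y)$.
By bounded convergence, the values on $E_2$ converge too, and $h(x_n)\to h(x)$ in $L^1$.
Thus $h$ is continuous. It is injective since $u_k(x)=\deg_{B_{2,k}}x$.

Non-empty open subsets of $D$ have positive measure, so continuity gives $h(D)\subseteq T(W)$.
As $d_W(f,g)\le\|f-g\|_1$, the map $h$ is also continuous with respect to $d_W$.
Suppose that $f,g\in T(W)$ and $d_W(f,g)=0$.
The continuous functional $e\mapsto\int e(f-g)$ on $L^1$ vanishes at $W(x,\cdot)$ for almost every $x$, and hence on all of $T(W)$.
Taking $e=f$ and $e=g$ gives $\int(f-g)^2=0$.
So $d_W$ separates the points of $T(W)$.
In both topologies, $h$ is therefore a continuous injection of a compact space into a metric space, and thus an embedding.
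\end{proof}

\section{Constraints}
\label{sec:constraints}

In view of Proposition~\ref{prop:dim}, it remains to prove the following.

\begin{theorem}
\label{thm:forcible}
The graphon $\graphon$ is finitely forcible.
\end{theorem}

Let $W=\graphon$, and let $U$ be a graphon that agrees with $W$ up to order $N$.
We will apply Lemma~\ref{lem:transfer} finitely many times, to terms that do not depend on $U$,
and we take $N$ large enough for all these applications.
We call such an application a \emph{transfer}.
The constraints therefore need not be listed in advance: each is an identity that we observe in $W$ when we need it.

Let $d_1,\ldots,d_{14}$ be the degrees of the parts of $W$.
The identity $\prod_i(\deg x-d_i)=0$ transfers, so the degrees also split $U$ into fourteen parts, to which we give the same names.
By interpolation, the indicator of each part is a polynomial in $\deg x$, the same for $U$ and $W$.
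It is thus a term, and corresponding parts have equal measures by transfer.
From now on, we may restrict the variables of terms and identities to given parts, and we may average over parts.

We need two more lemmas. The first determines the distribution of coordinates, and the second determines tiles.

\begin{lemma}
\label{lem:uniform}
Let $v$ and $v'$ be independent and identically distributed random vectors in $[0,1]^k$. If
\[\EE\prod_{i\le k}\min(v_i,v'_i)=\EE\prod_{i\le k}\left(v_i-v_i^2/2\right)=3^{-k},\]
then $v$ is uniformly distributed.
\end{lemma}

\begin{proof}
Let $G(t)$ be the probability that $v_i>t_i$ for all $i\le k$. By Fubini's theorem,
\[\int_{[0,1]^k}\Bigl(G(t)-\prod_i(1-t_i)\Bigr)^2\dif t
=\EE\prod_i\min(v_i,v'_i)-2\,\EE\prod_i\left(v_i-v_i^2/2\right)+3^{-k}=0.\]
Hence $G(t)=\prod_i(1-t_i)$ for almost all $t$, and by right continuity for all $t\in[0,1)^k$.
\end{proof}

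\begin{lemma}
\label{lem:sign}
Let $X$ and $Y$ be parts, and let $\phi(x,y)$ be a term such that $W=\one[\phi^W\ge0]$ on $X\times Y$.
If $N$ is large enough in terms of $\phi$, and $\phi^U$ and $\phi^W$ have the same distribution on $X\times Y$,
then $U=\one[\phi^U\ge0]$ on $X\times Y$.
\end{lemma}

\begin{proof}
Take averages over $X\times Y$. By transfer and the assumptions,
\[\EE\,U\phi^U=\EE\,W\phi^W=\EE\,(\phi^W)_+=\EE\,(\phi^U)_+ .\]
Since $U\phi^U\le(\phi^U)_+$ pointwise, $U$ vanishes where $\phi^U<0$.
So $U\le\one[\phi^U\ge0]$, and both sides have the average $\EE\,W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:forcible}}
\label{sec:proof}

We define positions and coordinates on $U$ by formulas that, in $W$, return the functions of Section~\ref{sec:graphon}.
We then show that they have the same distribution as in $W$ and that they describe the tiles in the same way.
Terms are evaluated in $U$ unless stated otherwise.

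\subsection{Triangular tiles}
\label{sec:triangle}

Let $X$ be a main part, and define $c(x)=\deg_Cx$ for $x\in X$.
In $W$, we have $\deg_C(x,x')=\min(c(x),c(x'))$ for $x,x'\in X$.
A codegree never exceeds either of the two degrees, so this statement is equivalent to the identity
\begin{equation}
\label{eq:nested}
\bigl(\deg_C(x,x')-\deg_Cx\bigr)\bigl(\deg_C(x,x')-\deg_Cx'\bigr)=0,
\end{equation}
and it transfers to $U$. So do the equalities
\[\EE_{x,x'\in X}\deg_C(x,x')=\EE_{x\in X}\left(c(x)-c(x)^2/2\right)=1/3.\]
By Lemma~\ref{lem:uniform} with $k=1$, the function $c$ is uniformly distributed on every main part.
Lemma~\ref{lem:sign} with $\phi=c(x)+c(y)-1$ now shows that Row~1 holds in $U$.
We define levels and offsets in $U$ from $c$, as in Section~\ref{sec:graphon}.

\subsection{Forcing the structure on $A_1\times A_1$}
\label{sec:checker}

Let $\ell(x)=\deg_{A_1}x$ and $q(s,t)=(t-1+2s)(1-s-t)$.
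For $s\ge0$, the function $q(s,\cdot)$ is positive exactly on the interval $I(s)=(1-2s,1-s)$, and its integral over $I(s)$ is $s^3/6$.
In $W$, the neighbors of $x\in A_1$ in $A_1$ are the vertices with positions in $I(\ell(x))$.
By transfer, almost every $x\in A_1$ satisfies
\[\EE_{y\in A_1}U(x,y)\,q(\ell(x),c(y))=\ell(x)^3/6\quad\mbox{and}\quad\EE_{y\in A_1}U(x,y)(\ell(x)-\ell(y))^2=0;\]
we discard the other vertices.
As $c(y)$ is uniform on $[0,1]$, the first equality is possible only if $I(\ell(x))\subseteq[0,1]$ and
$U(x,y)=\one[c(y)\in I(\ell(x))]$ for almost all $y\in A_1$.
The second then says that $\ell(y)=\ell(x)$ for almost all $y$ with $c(y)\in I(\ell(x))$.

Distinct values of $\ell$ on $A_1$ thus give disjoint subintervals of $[0,1]$.
Hence the positive values form a finite or infinite sequence with $s_1\le1/2$ and $s_{k+1}\le s_k/2$.
Since $U$ is symmetric, almost every pair $x,y\in A_1$ with $U(x,y)>0$ has both positions in the same interval $I(s_k)$.
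Transferring the density of the tile, we get
\[\frac13=\EE_{x,y\in A_1}U(x,y)\le\sum_ks_k^2\le\sum_{k\in\NN}4^{-k}=\frac13 .\]
So $s_k=2^{-k}$ for all $k\in\NN$, and $U(x,y)=\one[\lev{x}=\lev{y}]$ on $A_1\times A_1$.

\subsection{Forcing the other tiles given by levels}
\label{sec:leveltiles}

We now know that $\ell(x)=2^{-\lev{x}}$ on $A_1$.
For $x\in A_1$ and $y$ in a main part, the terms
\[q(\ell(x),c(y)),\qquad q(2\ell(x),c(y))\qquad\mbox{and}\qquad\ell(x)-1/2\]
are therefore the same functions of the positions in $U$ as in $W$, and they have the same distributions.
Lemma~\ref{lem:sign} applied to them gives the tiles $A_1\times Y$ in Rows~2, 3 and~4, respectively.
It follows that $\ell(x)=2^{-\lev{x}}$ also on $A_2,B_1,\ldots,B_5$.
In the same way, $q(\ell(x),c(y))$ now gives the rest of Row~2, and $\ell(y)-\ell(x)$ gives Row~5.

\subsection{Using levels in terms}
\label{sec:levelterms}

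A vertex of $A_{1,k}$ can stand for the integer $k$, which lets one term express a whole sequence of identities.
A \emph{level term} is a sequence of functions $g_k(x_1,\ldots,x_m)$, $k\in\NN$, defined in both $U$ and $W$,
for which there are a term $\tau$ and an integer $r\ge0$ such that, in both graphons,
\[\tau(a,x_1,\ldots,x_m)=\ell(a)^r\,g_{\lev{a}}(x_1,\ldots,x_m)\qquad\mbox{for }a\in A_1 .\]
The exponent $r$ can be increased by multiplying $\tau$ by $\ell(a)$.
Hence level terms, which include all terms, are closed under sums, products and averaging of a variable.
Since $\ell(a)>0$, an identity between level terms that holds in $W$ for all $k$ also holds in $U$ for all $k$, by a single transfer.

Let $Y$ be one of $A_1,A_2,B_1,\ldots,B_5$, and let $Y_k$ be its $k$-th level.
Degrees and codegrees with respect to $Y_k$ are level terms with $r=1$,
because $\EE_{y\in Y}U(a,y)f(y)=\ell(a)\,\EE_{y\in Y_k}f(y)$ for $a\in A_{1,k}$ and every bounded measurable $f$.

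\begin{lemma}
\label{lem:product}
Let $f_k$ and $g_k$ be level terms such that $g_k=f_1\cdots f_k$ in $W$ for all $k$.
If $N$ is large enough, then $g_k=f_1\cdots f_k$ in $U$ for all $k$.
\end{lemma}

\begin{proof}
The statement is equivalent to the recurrence $g_1=f_1$, $g_{k+1}=g_kf_{k+1}$.
Let $a,a'\in A_1$. In both graphons, $\deg_{A_0}a=\one[\lev{a}=1]$, and the term
\[S(a,a')=\EE_{y\in A_2,\,z\in A_3}U(a,y)U(y,z)U(z,a')\]
is non-zero exactly when $\lev{a'}=\lev{a}+1$. So the recurrence says that
\[(\deg_{A_0}a)\bigl(g_{\lev{a}}-f_{\lev{a}}\bigr)=0\qquad\mbox{and}\qquad
S(a,a')\bigl(g_{\lev{a'}}-g_{\lev{a}}f_{\lev{a'}}\bigr)=0 .\]
After multiplication by suitable powers of $\ell(a)$ and $\ell(a')$, these are two identities between terms, and they transfer.
\end{proof}

\subsection{Coordinates and their distribution}
\label{sec:coord}

For $x\in B_1\cup D$, define $u_k(x)=\deg_{B_{2,k}}x$.
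Let $\chi_k=1$ on $D$, and let $\chi_k(x)=\deg_{B_{3,k}}x=\one[k\le\lev{x}]$ on $B_1$.
These are level terms, and we define $p_{j,k}$ and $\preceq$ from them as in Section~\ref{sec:graphon}.
Transferring~\eqref{eq:nested} with $B_{2,k}$ in place of $C$ shows that
$\min(u_k(x),u_k(x'))=\deg_{B_{2,k}}(x,x')$, so this minimum is a level term too.
The function $u_1(x)$ is the term $4\,\EE_{a\in A_1,\,y\in B_2}(\deg_{A_0}a)U(a,y)U(y,x)$.
By transfer,
\begin{equation}
\label{eq:B1}
(1-\chi_k)u_k=0\quad\mbox{and}\quad c=1-2\ell+\ell u_1\qquad\mbox{on }B_1,
\end{equation}
and, using Lemma~\ref{lem:product} for $j=4,5$,
\begin{equation}
\label{eq:p}
\deg_{B_{j,k}}x=p_{j,k}(x)\qquad\mbox{for $x\in B_1\cup D$ and $j=2,4,5$.}
\end{equation}

\paragraph{The part $D$.}
This is the main step.
In $W$, the neighborhood of $x\in D$ in the cube $B_{1,k}$ is the box $\prod_{i\le k}[0,u_i(x)]$.
Hence the following holds in $W$ for $x,x'\in D$ and all $k$:
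\begin{align*}
\deg_{B_{1,k}}(x,x')&=\prod_{i\le k}\min(u_i(x),u_i(x')),\\
\EE_{x'\in D}\deg_{B_{1,k}}(x,x')&=\prod_{i\le k}\left(u_i(x)-u_i(x)^2/2\right),\\
\EE_{x,x'\in D}\deg_{B_{1,k}}(x,x')&=\prod_{i\le k}\frac13 .
\end{align*}
By Lemma~\ref{lem:product}, the three identities hold in $U$.
By Lemma~\ref{lem:uniform}, the vector $(u_1,\ldots,u_k)$ is uniformly distributed on $D$ for every $k$.
That is, $u_1,u_2,\ldots$ are independent and uniform on $D$.

\paragraph{The part $B_1$.}
For $x,y\in B_1\cup D$, let
\[\delta(x,y)=\sum_{k\in\NN}8^{-k}\chi_k(y)\bigl(u_k(x)-\min(u_k(x),u_k(y))\bigr).\]
This is a term, as it has the form $\EE_{a\in A_1}\ell(a)^2g_{\lev{a}}$ for a level term $g_k$ with $r=2$.
It is non-negative, and by~\eqref{eq:B1} it vanishes exactly when $x\preceq y$.
Transfer gives $\EE_{x\in B_1,\,y\in D}U(x,y)\delta(x,y)=0$, and so
\begin{equation}
\label{eq:B1D}
U(x,y)\le\one[x\preceq y]\qquad\mbox{on }B_1\times D .
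\end{equation}
In $W$, we have $\deg_Dx=\deg_{B_{5,k}}x$ for $x\in B_{1,k}$.
This transfers, since the indicator of $B_{1,k}$ on $B_1$ is the level term $\deg_{A_{1,k}}x$.
By~\eqref{eq:p} and the distribution of the coordinates on $D$,
both sides of~\eqref{eq:B1D} then have the average $\prod_{i\le\lev{x}}(1-u_i(x))$ over $y\in D$.
Thus~\eqref{eq:B1D} is an equality, which is Row~7.
Consequently, almost every $y\in D$ satisfies
\[\EE_{x\in B_{1,k}}\one[x\preceq y]=\deg_{B_{1,k}}y=\prod_{i\le k}u_i(y),\]
where the second equality comes from $W$ by Lemma~\ref{lem:product}.
As $(u_1(y),\ldots,u_k(y))$ is uniform,
the distribution function of $(u_1,\ldots,u_k)$ on $B_{1,k}$ equals $t_1\cdots t_k$ at almost every $t\in[0,1]^k$.
So this vector is uniformly distributed on $B_{1,k}$.

\subsection{The remaining tiles}
\label{sec:rest}

Define a map $\psi$ from each part of $U$ to the corresponding part of $W$ as follows.
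It is $(u_1,u_2,\ldots)$ on $D$, it is $(u_1,\ldots,u_k)$ on $B_{1,k}$, and it is $c$ on the other main parts.
On $E_1$, $E_2$ and $F$, take any measure preserving maps.
We have shown that $\psi$ is measure preserving. By~\eqref{eq:B1}, it preserves $c$ and all $u_k$.
Hence
\begin{equation}
\label{eq:goal}
U(x,y)=W(\psi(x),\psi(y))
\end{equation}
holds on the tiles of Rows~1--5 and~7.

For Row~8, let $\phi=-\delta(x,y)\delta(y,x)$.
(For the variant in the footnote, omit the factor $\chi_k(y)$ from $\delta$ here.)
For Row~6, let
\[\phi=\EE_{a\in A_1,\,z\in B_j}U(y,a)U(a,z)U(z,x)-\ell(y)\bigl(c(y)-1+2\ell(y)\bigr),\]
which equals $\ell(y)^2\bigl(p_{j,\lev{y}}(x)-\widehat{y}\bigr)$ by~\eqref{eq:p}.
In each case, $W=\one[\phi^W\ge0]$ and $\phi^U(x,y)=\phi^W(\psi(x),\psi(y))$ on the tile.
So $\phi^U$ and $\phi^W$ have the same distribution, and Lemma~\ref{lem:sign} gives~\eqref{eq:goal}.

Every other tile of $W$ is defined to be equal to a term,
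and by Lemma~\ref{lem:transfer}(c) the corresponding tile of $U$ equals the same term.
This proves~\eqref{eq:goal} on the constant tiles.
It then proves~\eqref{eq:goal} on the remaining tiles at $E_1$ and $E_2$, whose terms involve only degrees in tiles already treated.
Thus $U$ is weakly isomorphic to $W$. This proves Theorem~\ref{thm:forcible}, and with it Theorem~\ref{thm:main}.\qed

\section{Conclusion}
\label{sec:concl}

Most parts of $\graphon$ are there to compute products of coordinates.
If one only wants a counterexample to Conjecture~\ref{conj}, they can be dropped by replacing the cube with a torus,
where a single edge density identifies the uniform measure.
The device is a rational kernel with positive Fourier coefficients.
Zhang~\cite{Zhang} used it in one dimension to construct real-analytic finitely forcible graphons.

Let $\mathbb{T}=(\mathbb{R}/2\pi\mathbb{Z})^{\NN}$, and let $\rho(\theta)=\sum_k2^{-k}\cos\theta_k$ for $\theta\in\mathbb{T}$.
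The graphon $W_\circ$ has parts $A_1,A_2,C,D$ of measure $1/12$ and a part $E$ of measure $2/3$.
The parts $A_1,A_2,C$ and the tiles among them are as in $\graphon$, and $D$ is a copy of $\mathbb{T}$ with the Haar measure.
For $\theta\in D$, let
\[W_\circ(\theta,y)=\begin{cases}
(1+\cos\theta_{\lev{y}})/2 & \mbox{if }y\in A_1,\\
(1+\sin\theta_{\lev{y}})/2 & \mbox{if }y\in A_2,\\
1/(2-\rho(\theta-y)) & \mbox{if }y\in D.
\end{cases}\]
For $x\in E$ and $y$ in the $i$-th of the parts $A_1,A_2,C,D$, $i=1,\ldots,4$,
let $W_\circ(x,y)=(i+4-\sum_Y\deg_Yy)/8$, where $Y$ ranges over these four parts.
The tiles not given by these rules or by symmetry are zero.
The four parts have degrees $5/12,\ldots,8/12$, and the vertices of $E$ have a common degree of at most $4/12$.

\begin{proposition}
The graphon $W_\circ$ is finitely forcible, and the Hilbert cube embeds in $T(W_\circ)$ and in $\overline{T}(W_\circ)$.
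\end{proposition}

\begin{proof}
The map $\theta\mapsto W_\circ(\theta,\cdot)$ from $\mathbb{T}$ to $L^1$ is continuous and injective,
and $\mathbb{T}$ contains a copy of $[0,1]^{\NN}$.
So the second paragraph of the proof of Proposition~\ref{prop:dim} gives the embeddings.

Let $U$ agree with $W_\circ$ up to a large order.
Section~\ref{sec:constraints}, Subsections~\ref{sec:triangle} and~\ref{sec:checker}, and the first step of Subsection~\ref{sec:leveltiles}
give the parts of $U$, uniform positions on $A_1,A_2,C$, and the non-zero tiles among these three parts.
For $x\in D$, $y\in A_j$ and $k\in\NN$, we transfer the identities
\begin{gather*}
\ell(y)^2\,U(x,y)=\EE_{a\in A_1,\,z\in A_j}U(y,a)U(a,z)U(z,x),\\
(2\deg_{A_{1,k}}x-1)^2+(2\deg_{A_{2,k}}x-1)^2=1 .
\end{gather*}
The first says that $U(x,\cdot)$ is constant on each level of $A_1$ and $A_2$.
By the second, these constants are $(1+\cos\theta_k(x))/2$ and $(1+\sin\theta_k(x))/2$ for a measurable map $\theta:D\to\mathbb{T}$.
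It follows that
\[\rho(\theta(x)-\theta(x'))=\sum_{j=1,2}\EE_{y\in A_j}(2U(x,y)-1)(2U(x',y)-1)\]
is a term, and Lemma~\ref{lem:transfer}(c) gives $U(x,x')=1/(2-\rho(\theta(x)-\theta(x')))$ on $D\times D$.

Expanding $1/(2-\rho)=\sum_{n\ge0}2^{-n-1}\rho^n$ yields a series $\sum_m\gamma_me^{\mathrm{i}m\cdot\theta}$
over all finitely supported integer sequences $m$, in which every $\gamma_m$ is positive and $\sum_m\gamma_m=1$. Hence
\[\EE_{x,x'\in D}U(x,x')=\gamma_0+\sum_{m\ne0}\gamma_m\left|\EE_{x\in D}\,e^{\mathrm{i}m\cdot\theta(x)}\right|^2 .\]
The left side equals $\gamma_0$ in $W_\circ$, and therefore in $U$.
So all non-trivial Fourier coefficients of the distribution of $\theta$ vanish, and this distribution is the Haar measure.
The zero tiles and the tiles at $E$ are handled as at the end of Subsection~\ref{sec:rest}.
Thus $U$ is weakly isomorphic to $W_\circ$.
\end{proof}

\end{document}
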